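\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rigidity of random $\beta$-expansions]{Rigidity of random $\beta$-expansions and numbers without simply normal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta\in(1,2)$. A $\beta$-expansion can be generated by tossing a coin whenever both digits are available. We classify the stationary measures of this process when the bias of the coin is a Lipschitz function of the position and $\beta$ is not a root of a polynomial with coefficients in $\{-1,0,1\}$. Each of them is a convex combination of one absolutely continuous measure and a measure on the univoque set. No Diophantine condition is needed, so the result covers every transcendental and every rational base. For these bases we deduce that the numbers without a universal expansion form a set of the same Hausdorff dimension as the univoque set. We also answer two questions of Baker and Kong in the negative. The set of numbers without a simply normal $\beta$-expansion has dimension $1$ at every multinacci number other than the golden ratio, and its dimension is discontinuous at each of these bases.

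The proofs combine an entropy inequality of Kittle and Kogler with a coupling argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of expansions in non-integer bases goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. In such a base most numbers have very many expansions, and a recurring problem is to decide which numbers have an expansion of a prescribed kind. Results of this type are usually proved in one of two ways. An ergodic theorem gives a statement about almost every number, with no information on the exceptions. An explicit algorithm gives a statement about every number, for a restricted range of bases. In this paper we prove a rigidity theorem which allows ergodic methods to be applied to every starting point.

Let $\beta\in(1,2)$ and $I:=[0,\frac{1}{\beta-1}]$. A sequence $(w_i)\in\{0,1\}^{\N}$ is a \emph{$\beta$-expansion} of $x\in I$ if
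$$x=\pi((w_i)):=\sum_{i=1}^{\infty}\frac{w_i}{\beta^i}.$$
It is \emph{simply normal} if the frequency of the digit $0$ equals $1/2$, and \emph{universal} if it contains every finite word. We write $U_\beta$ for the \emph{univoque set} of those $x$ with exactly one expansion, $V_\beta$ for the set of $x\in I$ with no universal expansion, and $\cN_\beta$ for the set of $x\in(0,\frac1{\beta-1})$ with no simply normal expansion. Let $\beta_T\approx1.80194$ be the root in $(1,2)$ of $x^3-x^2-2x+1$. For $k\geq2$, the $k$th \emph{multinacci number} $\beta_k$ is the root in $(1,2)$ of $x^k=x^{k-1}+\cdots+x+1$. The following results are known.
\begin{enumerate}
\item $\cN_\beta$ is empty if $\beta\leq\beta_T$ \cite{Bak,BK}, and is non-empty if $\beta>\beta_T$ \cite{JSS}.
\item For every $\beta\in(1,2)$ the sets $\cN_\beta$ and $V_\beta$ have Lebesgue measure zero \cite{BK,Sid}.
\item $\dim_H V_\beta=1$ if $\beta$ is a multinacci number \cite{DJ}.
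\item $\dim_H U_\beta$ is less than $1$ and depends continuously on $\beta\in(1,2)$ \cite{AK,KKL}.
\end{enumerate}
Baker and Kong \cite{BK} asked for the value of $\dim_H\cN_\beta$, whether it is less than $1$ for every $\beta<2$, and whether it is continuous in $\beta$. The second question first appeared in \cite{Bak}.

Put $T_0(x)=\beta x$ and $T_1(x)=\beta x-1$. Both maps send $x$ into $I$ precisely when $x$ lies in the \emph{switch region}
$$S:=\Big[\frac1\beta,\frac{1}{\beta(\beta-1)}\Big].$$
By a \emph{selection function} we mean a Lipschitz function $p:\R\to[0,1]$ which equals $0$ to the left of $S$, equals $1$ to the right of $S$, and satisfies $0<p<1$ on the interior of $S$. The simplest example is affine on $S$. A selection function defines a Markov chain $(X_n)$ on $I$. Given $X_n$, choose the digit $w_{n+1}$ to be $1$ with probability $p(X_n)$ and $0$ otherwise, and set $X_{n+1}=T_{w_{n+1}}(X_n)$. Then $(w_i)$ is a random $\beta$-expansion of $X_0$. This is a variant of the random $\beta$-transformation of Dajani and Kraaikamp \cite{DK}, whose absolutely continuous invariant measures were studied by Dajani and de Vries \cite{DV}. A probability measure $m$ on $I$ is \emph{stationary} if $X_1$ has law $m$ whenever $X_0$ does.

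There is exactly one absolutely continuous stationary measure, which we call $m_\beta$ (see Lemma \ref{lem:ac}). On $U_\beta$ no choice is ever made, so every invariant measure of the resulting map of $U_\beta$ is stationary as well. Our main result says that there are no other examples. We say that $\beta$ has \emph{no exact overlaps} if it is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This holds whenever $\beta$ is not an algebraic integer.

\begin{theorem}\label{thm:main}
Let $\beta\in(1,2)$ have no exact overlaps, and let $p$ be a selection function. Then every stationary measure is a convex combination of $m_\beta$ and a stationary measure carried by $U_\beta$.
\end{theorem}

Some hypothesis on $\beta$ is needed. In \cite[Section 4]{BK} there is a base $\beta\approx1.84408$ and a point in the interior of $S$ whose forward orbit is finite, does not meet $U_\beta$, and therefore carries a further stationary measure.

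The first consequence concerns every starting point. It shows that, in the absence of exact overlaps, the algorithms of \cite{Bak,BK} can be replaced by coin tossing. We call $p$ \emph{symmetric} if $p(\frac1{\beta-1}-x)=1-p(x)$.

\begin{theorem}\label{thm:every}
Let $\beta\in(1,2)$ have no exact overlaps, and start the chain from any $x\in(0,\frac1{\beta-1})$.
\begin{enumerate}
\item If $\beta<\frac{1+\sqrt5}{2}$, then almost surely $(X_n)$ equidistributes with respect to $m_\beta$.
\item If $\beta\leq\beta_T$ and $p$ is symmetric, then almost surely $(w_i)$ is simply normal.
\end{enumerate}
\end{theorem}

For larger $\beta$, rigidity controls the size of exceptional sets. Universal expansions were introduced by Erd\H{o}s and Komornik \cite{EK}. The next theorem determines $\dim_HV_\beta$ for all $\beta$ outside an explicit countable set, and decides whether it equals $1$ for every $\beta$ that is not a Salem number.

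\begin{theorem}\label{thm:universal}
Let $\beta\in(1,2)$.
\begin{enumerate}
\item If $\beta$ has no exact overlaps, then $\dim_HV_\beta=\dim_HU_\beta$.
\item If $\beta$ is neither a Pisot nor a Salem number, then $\dim_HV_\beta<1$.
\item If $\beta$ is a Pisot number, then $\dim_HV_\beta=1$.
\end{enumerate}
\end{theorem}

Statement (3) is an elementary extension of the result of Dajani and Jiang quoted above, and is included for contrast. Our last theorem answers the second and third questions of Baker and Kong.

\begin{theorem}\label{thm:normal}
\begin{enumerate}
\item For every $k\geq3$ we have $\dim_H\cN_{\beta_k}=1$.
\item For Lebesgue almost every $\beta\in(\beta_T,2)$ we have
$$\dim_H\cN_\beta\leq\max\Big\{\dim_HU_\beta,\ 2-\frac{\log2}{\log\beta}\Big\}<1.$$
\end{enumerate}
In particular, $\beta\mapsto\dim_H\cN_\beta$ is discontinuous at $\beta_k$ for every $k\geq3$.
\end{theorem}

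We do not determine $\dim_H\cN_\beta$ in general. Nor do we treat a coin of constant bias on $S$, since our proof uses the Lipschitz continuity of $p$.

The closest earlier work concerns the dimension of self-similar measures. Hochman \cite{Hoc} computed it under an exponential separation condition, and Jordan and Rapaport \cite{JR} extended his theorem to projections of ergodic measures. Varj\'u \cite{Var} treated all transcendental Bernoulli convolutions. The separation condition was recently removed for all self-similar measures on the line by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. From these last two papers we take an entropy inequality, and the idea of applying it to a sum of independent copies of a block of digits. Adding up small perturbations from distant blocks is the variance summation method used in \cite{KK}, and it resembles the exponential drift of Benoist and Quint \cite{BQ}. In our setting the digits are dependent, the stationary measure is not known in advance, and the conclusion is absolute continuity rather than full dimension.

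The paper is organised as follows. Section \ref{sec:prelim} contains preliminaries. Theorems \ref{thm:main} and \ref{thm:every} are proved in Section \ref{sec:main}. In Section \ref{sec:universal} we turn rigidity into a dimension estimate and prove Theorem \ref{thm:universal}. In Section \ref{sec:normal} we prove Theorem \ref{thm:normal} and pose some questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\beta\in(1,2)$ and a selection function $p$ with Lipschitz constant $L$ are fixed. Lebesgue measure is denoted by $|\cdot|$, and logarithms are natural.

\subsection{Dynamical preliminaries}
For a word $w=w_1\ldots w_n$, of length $|w|=n$, put $\pi(w)=\sum_{i\leq n}w_i\beta^{-i}$ and
$$T_w:=T_{w_n}\circ\cdots\circ T_{w_1},\qquad I_w:=T_w^{-1}(I)=\pi(w)+\beta^{-n}I.$$
Then $x\in I_w$ if and only if $x$ has an expansion beginning with $w$. For each $n$ the intervals $I_w$ with $|w|=n$ cover $I$. A point belongs to $U_\beta$ if and only if its orbit never meets $S$. Having no exact overlaps means that $\pi$ is injective on $\{0,1\}^n$ for every $n$.

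Write $p_1=p$ and $p_0=1-p$. For $x\in\R$ let $P_x$ be the law of the digits when $X_0=x$, so that
$$P_x(w)=\prod_{j=0}^{n-1}p_{w_{j+1}}\big(T_{w_1\ldots w_j}(x)\big).$$
If $x\in I$ and $P_x(w)>0$ then $x\in I_w$. If $x\in\inte I$, then $P_x(w)>0$ if and only if $x\in\inte I_w$. Put $Q(w):=\sup_{x\in I}P_x(w)$.

\begin{lemma}\label{lem:lip}
There is a constant $C_0$ such that the following hold for every $n\geq1$.
\begin{enumerate}
\item The laws of the first $n$ digits under $P_x$ and $P_y$ are within total variation distance $C_0\beta^n|x-y|$.
\item If $J$ is an interval with $|J|\leq\beta^{-n}$, then $\sum Q(w)\leq C_0$, where the sum is over the words of length $n$ with $I_w\cap J\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first $j$ digits agree, then the probabilities for the next digit differ by at most $L\beta^j|x-y|$. Summing over $j<n$ gives (1).

In (2), all the intervals $I_w$ concerned lie in an interval $J'$ of length $(1+2|I|)\beta^{-n}$. For any word $u$ of length $j$,
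$$\sup_{J'}p_0\circ T_u+\sup_{J'}p_1\circ T_u\leq1+L\beta^j|J'|.$$
Hence the sum is at most $\prod_{j<n}(1+L\beta^j|J'|)$, which is bounded.
\end{proof}

We call $Z\subseteq I$ \emph{invariant} if $T_w(x)\in Z$ whenever $x\in Z$ and $P_x(w)>0$.

\begin{lemma}\label{lem:inv}
A measurable set which is invariant up to a null set has either zero or full Lebesgue measure. A closed invariant set $Z\neq I$ satisfies $\dim_HZ<1$.
\end{lemma}

\begin{proof}
If $|Z|>0$, then by the Lebesgue density theorem there are words $w$ for which $|Z\cap I_w|/|I_w|$ is arbitrarily close to $1$. Since $T_w$ maps almost all of $Z\cap I_w$ into $Z$, we get $|Z|=|I|$.

Now let $Z\neq I$ be closed and invariant. Choose $u$ with $I_u\subseteq\inte I$ and $I_u\cap Z=\emptyset$. Then $I_{wu}\cap Z=\emptyset$ for every word $w$. Every interval $J\subseteq I$ contains some $I_w$ with $|I_w|\geq|J|/(2\beta)$. So $Z$ is porous, and hence $\dim_HZ<1$.
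\end{proof}

The transition operator of the chain acts on measures by $\mathsf{P}m=\sum_{i}(T_i)_*(p_im)$. It is weakly continuous, and it preserves both absolute continuity and singularity. So the absolutely continuous and singular parts of a stationary measure are fixed by $\mathsf P$.

\begin{lemma}\label{lem:ac}
There is exactly one absolutely continuous stationary measure.
\end{lemma}

\begin{proof}
The image of Lebesgue measure on $I$ under $\mathsf P^n$ has density at most $\beta^{-n}\sum_{|w|=n}Q(w)$. This is bounded by Lemma \ref{lem:lip}(2). Hence any weak limit of the normalised Ces\`aro averages is stationary and has a bounded density.

If $g$ is the density of a non-zero measure fixed by $\mathsf P$, then $\{g>0\}$ is invariant up to a null set. So $g>0$ almost everywhere, by Lemma \ref{lem:inv}. If $m$ and $m'$ are absolutely continuous and stationary, then $(m-m')^+$ and $(m-m')^-$ are fixed by $\mathsf P$, are mutually singular, and have the same mass. They must therefore vanish.
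\end{proof}

\subsection{Entropy preliminaries}
Let $\rho$ be a finitely supported probability measure on $\R$, and let $H(\rho)$ be its Shannon entropy. We apply the same notation to a random variable and to its law. Following \cite{KK}, put
$$V_\rho(r):=\frac4{r^3}\int_\R\rho([a,a+r))\Var\big(\rho\,|\,[a,a+r)\big)\,da,\qquad\cE(\rho):=\int_0^\infty V_\rho(r)\,\frac{dr}r.$$
The following is \cite[Theorem 1.3]{KK}. A version without an explicit constant, which would be enough for us, is due independently to OpenAI \cite{OAI}.

\begin{theorem}\label{thm:KK}
If $Y_1,\ldots,Y_k$ are independent finitely supported real random variables, then
$$\sum_{i=1}^kH(Y_i)-H\Big(\sum_{i=1}^kY_i\Big)\leq30k\sum_{i=1}^k\cE(Y_i).$$
\end{theorem}

A \emph{symmetric coupling} of $\rho$ is a pair $(Y,Y')$ with marginals $\rho$ which has the same law as $(Y',Y)$. For $j\in\Z$ let $q_j(\rho)$ be the maximum, over symmetric couplings, of the probability that
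\begin{equation}\label{eq:pair}
2^{-j-1}<|Y-Y'|\leq2^{-j}.
\end{equation}
In an optimal coupling we may and do assume that $Y=Y'$ whenever \eqref{eq:pair} fails.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item $\cE(\rho)\leq4\sum_{j\in\Z}q_j(\rho)$.
\item If $Y_1,\ldots,Y_k$ are independent and finitely supported, then
$$\sum_{j\in\Z}\Big(1-\prod_{i=1}^k\big(1-q_j(Y_i)\big)\Big)\leq\frac4{\log2}\,H\Big(\sum_{i=1}^kY_i\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $a$ with density $\rho([a,a+r))/r$, and let $Y,Y'$ be independent samples from $\rho$ conditioned on $[a,a+r)$. This is a symmetric coupling of $\rho$ with $|Y-Y'|<r$. Therefore
$$V_\rho(r)=\frac2{r^2}\,\E|Y-Y'|^2\leq\frac2{r^2}\sum_{j:\,2^{-j-1}<r}4^{-j}q_j(\rho).$$
Integrating against $dr/r$ gives the claim.

(2) Put $H(Y;r)=\int_0^1H(\lfloor Y/r+t\rfloor)\,dt$ and $\Delta_j(Y)=H(Y;2^{-j-1})-H(Y;2^{-j+1})$. This is the conditional entropy of one grid given a coarser grid, averaged over translations. It is therefore non-negative, translation invariant and concave in the law of $Y$. By telescoping, $\sum_j\Delta_j(Y)\leq2H(Y)$. If $Y$ is uniform on two points at distance $d$, then $H(Y;r)=\min\{1,d/r\}\log2$. So $\Delta_j(Y)\geq\frac12\log2$ when $2^{-j-1}<d\leq2^{-j}$.

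Fix $j$, take independent optimal couplings $(Y_i,Y_i')$, and condition on the unordered pairs $\{Y_i,Y_i'\}$. With probability $1-\prod_i(1-q_j(Y_i))$ one of these pairs has two elements. In that case, condition also on all the other summands. The sum is then uniform on two points at a distance $d$ as above. By concavity,
$$\Delta_j\Big(\sum_iY_i\Big)\geq\frac{\log2}2\Big(1-\prod_i\big(1-q_j(Y_i)\big)\Big).$$
Now sum over $j$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:every}}\label{sec:main}

In this section exact overlaps are allowed unless we say otherwise. Let $\rho_{x,n}$ be the law of $X_n$ when $X_0=x$. For a stationary measure $m$ define
$$H_n(m):=\int H(\rho_{x,n})\,dm(x),\qquad h(m):=\limsup_{n\to\infty}\frac{H_n(m)}n.$$
We will show that $m$ cannot be singular if $h(m)>0$. There are two steps. First we show that, with probability bounded below, a block of digits can be exchanged for an equally likely block whose endpoint is extremely close. Then we place many such blocks in the past, timed so that their displacements have all grown to the same size at the present. The displacements are too small to affect the coin tosses in between, and their sum is almost Gaussian.

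\begin{lemma}\label{lem:exchange}
Let $m$ be stationary with $h(m)>0$, and put $q_{n,j}:=\int q_j(\rho_{x,n})\,dm(x)$. There is $c>0$ such that for every $j_0$ there are $n\geq1$ and $j\geq j_0$ with $q_{n,j}\geq c$.
\end{lemma}

\begin{proof}
Put $h=h(m)/2$, and let $n$ be one of the infinitely many integers with $H_n(m)\geq hn$. Let $x_1,\ldots,x_k$ be independent with law $m$. Given these points, let $Y_1,\ldots,Y_k$ be independent with laws $\rho_{x_i,n}$. The sum $\sum_iY_i$ depends on the $k$ words only through their digitwise sum, so it takes at most $(k+1)^n$ values.

Apply Theorem \ref{thm:KK} and Lemma \ref{lem:pair}(1), and average over the $x_i$. This gives
$$khn-n\log(k+1)\leq120k^2\sum_jq_{n,j}.$$
Taking $k$ with $\log(k+1)\leq kh/2$, we find $a>0$, depending only on $h$, such that
\begin{equation}\label{eq:lower}
\sum_jq_{n,j}\geq an.
\end{equation}
Next apply Lemma \ref{lem:pair}(2) and average over the $x_i$. Since $1-(1-q)^k\geq\frac12\min\{1,kq\}$, for every $k$ we obtain
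\begin{equation}\label{eq:upper}
\sum_j\min\{1,kq_{n,j}\}\leq12n\log(k+1).
\end{equation}
Choose $k$ with $12\log(k+1)\leq ak/2$, and put $c=1/k$. By \eqref{eq:upper}, the terms with $q_{n,j}<c$ contribute at most $an/2$ to \eqref{eq:lower}. So at least $an/2$ integers $j$ satisfy $q_{n,j}\geq c$. As $\rho_{x,n}$ is supported on $I$, all of them satisfy $2^{-j-1}<|I|$. For large $n$, one of them is therefore at least $j_0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\beta\in(1,2)$ be arbitrary. If $m$ is a stationary measure which is singular with respect to Lebesgue measure, then $h(m)=0$.
\end{proposition}

\begin{proof}
Suppose that $h(m)>0$, and let $c$ be given by Lemma \ref{lem:exchange}. Put
$$C_1:=\frac{C_0\beta}{\beta-1},\qquad\delta:=\frac c{4C_1}.$$
Let $K$ be a large integer and put $r=\delta/\sqrt K$.

\textbf{Step 1. The blocks.} We choose $(n_i,j_i,g_i)$ for $i=1,\ldots,K$ in turn, so that
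\begin{equation}\label{eq:timing}
q_{n_i,j_i}\geq c,\qquad\frac r\beta<\beta^{g_i}2^{-j_i}\leq r,\qquad g_i\geq g_{i-1}+n_{i-1},
\end{equation}
where $g_0=n_0=0$. This is possible because the middle condition determines the integer $g_i$, which is large when $j_i$ is large. Let $N=g_K+n_K$. The $i$th \emph{block} is the set of indices $t$ with $N-g_i-n_i<t\leq N-g_i$. The blocks are pairwise disjoint.

\textbf{Step 2. A second sequence of digits.} Let $X_0$ have law $m$, and run the chain for $N$ steps. Call the digits $w=w_1\ldots w_N$. When the chain reaches the start of the $i$th block, at a point $y$ say, we generate its next $n_i$ digits $u_i$ together with a second word $v_i$, as follows. Take an optimal symmetric coupling for $q_{j_i}(\rho_{y,n_i})$. Given the two endpoints, choose words leading to them independently according to $P_y$, except that we set $v_i=u_i$ if the endpoints coincide. The pair $(u_i,v_i)$ is symmetric and both words have law $P_y$. (The optimal coupling solves a finite linear programme, so it can be chosen measurably in $y$.) Put
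$$d_i:=\beta^{g_i}\big(T_{v_i}(y)-T_{u_i}(y)\big).$$
Given the history before the $i$th block, $d_i$ is symmetric about $0$. By \eqref{eq:timing} and stationarity,
\begin{equation}\label{eq:di}
d_i=0\quad\textrm{or}\quad\frac r4<|d_i|\leq r,\qquad\textrm{and}\qquad\PP(d_i\neq0)\geq c.
\end{equation}
Let $\eps_1,\ldots,\eps_K\in\{0,1\}$ be fair coins, independent of each other and of everything else. Obtain $w'$ from $w$ by replacing $u_i$ with $v_i$ whenever $\eps_i=1$, and put $X_t'=T_{w'_1\ldots w'_t}(X_0)$.

\textbf{Step 3. The second sequence is almost a sample of the chain.} Divide $\{1,\ldots,N\}$ into \emph{segments}, namely the blocks and the remaining single indices. If $t=0$ or $t$ is the end of a segment, then
\begin{equation}\label{eq:disp}
X_t'-X_t=\beta^{t-N}\sum_i\eps_id_i,
\end{equation}
where the sum is over the blocks completed by time $t$. In chronological order, the terms $\eps_id_i$ are martingale differences bounded by $r$. Hence
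$$\E|X_t'-X_t|\leq\beta^{t-N}r\sqrt K=\beta^{t-N}\delta.$$
Suppose the next segment has length $n$. Given the whole history up to time $t$, the next $n$ digits of $w'$ have law $P_{X_t}$. By Lemma \ref{lem:lip}(1), this is within total variation distance $C_0\beta^n|X_t'-X_t|$ of $P_{X_t'}$. Using maximal couplings segment by segment, we can therefore couple $w'$ to a true sample from $P_{X_0}$, so that they differ with probability at most
$$\sum_{\textrm{segments}}C_0\delta\beta^{t+n-N}\leq C_1\delta=\frac c4.$$
Since $m$ is stationary, every Borel set $A$ satisfies
\begin{equation}\label{eq:tv}
m(A)\leq\PP(X_N'\in A)+\frac c4.
\end{equation}

\textbf{Step 4. The second endpoint is spread out.} Let $G$ be the event that at least $cK/2$ of the $d_i$ are non-zero. By \eqref{eq:di} we have $\PP(G)\geq c/2$. Condition on everything except the $\eps_i$. By \eqref{eq:disp}, $X_N'$ is then a constant plus a sum of independent variables bounded by $r$. On $G$, its variance satisfies
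$$\sigma^2=\frac14\sum_id_i^2\geq\frac{c\delta^2}{128}.$$
By the Berry--Esseen theorem, on $G$ the conditional probability that $X_N'$ lies in an interval $J$ is at most $C_2(|J|+K^{-1/2})$. Here $C_2$ depends only on $c$ and $\delta$.

Let $A$ be a union of $M$ disjoint intervals. By \eqref{eq:tv},
$$m(A)\leq\Big(1-\frac c2\Big)+C_2\big(|A|+MK^{-1/2}\big)+\frac c4.$$
Letting $K\to\infty$ gives $m(A)\leq1-c/4+C_2|A|$. A compact null set is contained in finite unions of intervals of arbitrarily small measure. So every compact null set has $m$-measure at most $1-c/4$, and $m$ is not singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:ac} and the remark before it, it suffices to show that a singular stationary measure $m$ is carried by $U_\beta$. Since there are no exact overlaps, the points $X_0$ and $X_n$ determine $w_1\ldots w_n$. By the chain rule for entropy and stationarity,
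$$H_n(m)=n\int\big(-p\log p-(1-p)\log(1-p)\big)\,dm.$$
Proposition \ref{prop:rigid} now gives $m(\inte S)=0$. So $m$ is invariant under the map $x\mapsto T_{p(x)}(x)$, which is defined $m$-almost everywhere.

Every atom of $m$ is periodic for this map, by Poincar\'e recurrence. If $1/\beta$ were an atom, then $T_{0v}(1/\beta)=1/\beta$ for some word $v$. This gives $\pi(10^{|v|+1})=\pi(0v1)$, which is an exact overlap. The right endpoint of $S$ is excluded in the same way, after reflecting the digits. Hence $m(S)=0$. By invariance, $m$-almost every orbit avoids $S$, so $m(U_\beta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
By Breiman's law of large numbers \cite{Bre}, almost surely every weak limit point of $\frac1n\sum_{t<n}\delta_{X_t}$ is stationary. We first show that almost surely these limits give no mass to the endpoints of $I$.

Let $d(y)$ be the distance from $y$ to these endpoints. Fix a small $r>0$ and put $\psi(y)=\max\{0,\log(r/d(y))\}$. If $d(X_t)\leq r$, then $d(X_{t+1})=\beta d(X_t)$. If $d(X_t)>r$, then a transition to a point $y$ with $d(y)\leq r$ can only start near an endpoint of $S$, and has probability at most $Ld(y)$. So the increments of $\psi(X_t)$ have bounded conditional second moments, and
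$$\E\big[\psi(X_{t+1})-\psi(X_t)\,\big|\,X_t\big]\leq Lr-\mathbf 1_{\{d(X_t)\leq r/\beta\}}\log\beta.$$
As $\psi\geq0$, the strong law for martingales shows that almost surely the upper density of $\{t:d(X_t)\leq r/\beta\}$ is at most $Lr/\log\beta$. Letting $r\to0$ proves the claim.

If $\beta<\frac{1+\sqrt5}2$, then $U_\beta$ consists of the endpoints of $I$ \cite{EJK}. So (1) follows from Theorem \ref{thm:main}.

For (2), note that $\frac1n\sum_{t<n}(w_{t+1}-p(X_t))\to0$ almost surely. It is thus enough to show that $\int p\,dm=1/2$ for every stationary $m$ giving no mass to the endpoints. By symmetry and uniqueness, this holds for $m_\beta$. If $\beta\leq\beta_T$, then every unique expansion other than $0^\infty$ and $1^\infty$ is simply normal \cite[Lemma 2.3]{JSS}. By stationarity and bounded convergence, the identity therefore also holds when $m$ is carried by $U_\beta$. Now apply Theorem \ref{thm:main}.
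\end{proof}

\section{Invariant sets and universal expansions}\label{sec:universal}

The next proposition turns information about stationary measures into a dimension bound. We write $\cH^\alpha_\infty$ for $\alpha$-dimensional Hausdorff content.

\begin{proposition}\label{prop:dim}
Suppose that every singular stationary measure is carried by a set $W$, and let $\dim_HW<\alpha<1$. Let $Z$ be an invariant Borel set. Suppose that for every $\eta>0$ there is a closed set $F\subseteq I$ with $|F|=0$ and $\cH^\alpha_\infty(Z\setminus F)<\eta$. Then $\dim_HZ\leq\alpha$.
\end{proposition}

\begin{proof}
Suppose not. By Frostman's lemma there are $\alpha'>\alpha$ and a probability measure $\nu$ carried by $Z$, with $\nu(I_w)\leq C\beta^{-\alpha'|w|}$ for all words $w$.

Take $\eta$ small and let $F$ be as in the statement. Cover $W\cup(Z\setminus F)$ by open intervals $J_l$ with $\sum_l|J_l|^\alpha<2\eta$. Define $n_l\geq1$ by $\beta^{-n_l-1}<|J_l|\leq\beta^{-n_l}$. A \emph{long piece} is a pair $(l,u)$, where $u$ is a word of length $n_l$ with $I_u\cap J_l\neq\emptyset$. A \emph{short piece} is a single digit. By Lemma \ref{lem:lip}(2), if $\eta$ is small enough then
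\begin{equation}\label{eq:long}
\sum_{(l,u)}Q(u)\beta^{-\alpha|u|}\leq C_0\sum_l\beta^{-\alpha n_l}\leq\frac14.
\end{equation}

The set $F'=F\setminus\bigcup_lJ_l$ is closed, Lebesgue null and disjoint from $W$. So it is null for every stationary measure. It follows that
\begin{equation}\label{eq:rare}
\lim_{n\to\infty}\ \sup_{x\in I}\ \frac1n\sum_{t<n}P_x(X_t\in F')=0.
\end{equation}
Indeed, otherwise a weak limit of measures $\frac1n\sum_{t<n}\mathsf P^t\delta_{x_n}$ would be stationary and would give positive mass to $F'$.

Start the chain from $x\in Z$, so that it stays in $Z$. We cut its digits into pieces, beginning at time $0$. Suppose we have reached time $t$. If $X_t$ lies in some $J_l$, take the least such $l$; the next $n_l$ digits then form a long piece. Otherwise $X_t\in F'$, and we take the next digit as a short piece. We stop once the total length is at least $n$.

Fix $\eps>0$ with $8^\eps<\beta^{\alpha'-\alpha}$. Let $\mathcal W_n$ be the set of strings of pieces which have total length at least $n$ and contain at most $\eps n$ short pieces. By \eqref{eq:rare} and Markov's inequality, for all large $n$ and all $x\in Z$, our string belongs to $\mathcal W_n$ with probability at least $1/2$. Writing $u_1,\ldots,u_s$ for the words in a string, we obtain
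$$\frac12\leq\sum_{\mathcal W_n}P_x(u_1\ldots u_s)\leq\sum_{\mathcal W_n}\mathbf 1_{I_{u_1\ldots u_s}}(x)\prod_{i=1}^sQ(u_i).$$
Integrate with respect to $\nu$. Give each of the two short pieces the weight $1/8$, at a total cost of at most $8^{\eps n}$, and use \eqref{eq:long}. This yields
$$\frac12\leq C\beta^{-(\alpha'-\alpha)n}\,8^{\eps n}\sum_{s\geq1}\Big(\frac14+\frac28\Big)^s.$$
The right hand side tends to $0$ as $n\to\infty$, which is a contradiction.
\end{proof}

For a word $u$ put
$$K_u:=\{x\in I:T_w(x)\notin\inte I_u\textrm{ for every word }w\},$$
where $w$ may be empty. This set is closed, invariant and different from $I$, so it is Lebesgue null by Lemma \ref{lem:inv}. If no point $T_w(x)$ belongs to any $K_u$, then every prefix of an expansion of $x$ can be extended so as to contain any given word. Such an $x$ has a universal expansion. Therefore
$$V_\beta\subseteq\bigcup_{u,w}T_w^{-1}(K_u).$$
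Applying Proposition \ref{prop:dim} with $Z=F=K_u$, we conclude that
\begin{equation}\label{eq:VW}
\dim_HV_\beta\leq\dim_HW\quad\textrm{whenever $W$ carries every singular stationary measure.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:universal}(1)]
By Theorem \ref{thm:main} we may take $W=U_\beta$ in \eqref{eq:VW}. Conversely, choose $u$ with $I_u\subseteq S$. A unique expansion cannot contain $u$, so $U_\beta\subseteq V_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}(2)]
By (1) we may assume that $\beta$ has an exact overlap, and so is an algebraic integer. Since it is neither a Pisot nor a Salem number, it has a Galois conjugate $\gamma\neq\beta$ with $|\gamma|>1$. For a word or sequence $w$, write $\pi_\gamma(w)=\sum_iw_i\gamma^{-i}$. Let $W$ be the set of $x\in I$ for which $\pi_\gamma$ is constant on the support of $P_x$. This set is invariant. Moreover, $x\notin W$ if and only if there are words $u,v$ of some common length $n$ with
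\begin{equation}\label{eq:sep}
P_x(u)>0,\qquad P_x(v)>0,\qquad|\pi_\gamma(u)-\pi_\gamma(v)|>\frac{2|\gamma|^{-n}}{|\gamma|-1}.
\end{equation}
Hence $W$ is closed. By \eqref{eq:VW} and Lemma \ref{lem:inv}, it suffices to prove the following two claims.

\textbf{Claim 1.} \emph{Every singular stationary measure is carried by $W$.}

Let $m$ be stationary with $m(W)<1$. Then there are words $u,v$ of length $n$ satisfying the last inequality in \eqref{eq:sep}, and $\theta>0$, such that $A=\{x:P_x(u)\geq\theta,\ P_x(v)\geq\theta\}$ has $m(A)>0$. Let $X_0$ have law $m$. Divide the first $kn$ digits into words $b_1,\ldots,b_k$ of length $n$, and put $Y=\pi_\gamma(b_1\ldots b_k)$. By Galois conjugation, $X_0$ and $X_{kn}$ determine $Y$. The chain rule for mutual information $\mathcal I$ gives
$$H_{kn}(m)\geq H(Y\mid X_0)=\sum_{j=1}^k\mathcal I(Y;b_j\mid X_0,b_1,\ldots,b_{j-1}).$$
Fix $X_0,b_1,\ldots,b_{j-1}$ with $X_{(j-1)n}\in A$. The conditional laws of $Y$ given $b_j=u$ and given $b_j=v$ have disjoint supports. So one of them is at total variation distance at least $1/2$ from the law of $Y$. By Pinsker's inequality, each term of the sum is at least $m(A)\theta/2$. Thus $h(m)>0$, and $m$ is not singular by Proposition \ref{prop:rigid}.

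\textbf{Claim 2.} \emph{$W\neq I$.}

Suppose that $W=I$, and let $\Phi(x)$ be the value of $\pi_\gamma$ on the support of $P_x$. The condition $P_x(w)>0$ is open, so $\Phi$ is continuous. For every word $w$ of length $n$ we have
\begin{equation}\label{eq:Phi}
\Phi(x)=\pi_\gamma(w)+\gamma^{-n}\Phi(T_w(x))
\end{equation}
on $\inte I_w$, and hence on $I_w$ by continuity. Let $u,v$ be words of length $n$ such that $a=\beta^n(\pi(v)-\pi(u))$ lies in $I$. If $y\geq0$ and $a+y\in I$, then the point $\pi(v)+\beta^{-n}y=\pi(u)+\beta^{-n}(a+y)$ belongs to $I_u\cap I_v$. By \eqref{eq:Phi}, the difference $\Phi(a+y)-\Phi(y)$ does not depend on $y$. As $\Phi(0)=0$, this means that $\Phi(a+y)=\Phi(a)+\Phi(y)$.

Feng \cite[Theorem 1.1]{Feng} proved that if $\beta\in(1,2)$ is not a Pisot number, then the values at $\beta$ of the polynomials with coefficients in $\{-1,0,1\}$ are dense in $\R$. So the numbers $a$ are dense in $I$. By continuity $\Phi$ is additive, and hence linear. It is not zero, because $\Phi(\frac1{\beta-1})=\frac1{\gamma-1}$. Now \eqref{eq:Phi} with $w=0$ gives $\gamma=\beta$, a contradiction.
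\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}(3)]
By Garsia's separation lemma \cite[Lemma 1.51]{Gar}, there is $c>0$ such that distinct points of $\Lambda_t=\pi(\{0,1\}^t)$ are at least $c\beta^{-t}$ apart. Fix a large $n$ and let
$$E:=\{x\in I:\dist(x,\Lambda_{kn})>\beta^{-(k+1)n}\textrm{ for all }k\geq1\}.$$
An interval of length $\beta^{-kn}$ contains $\lfloor\beta^n\rfloor$ non-overlapping intervals of length $\beta^{-(k+1)n}$. At most $C$ of them come within distance $\beta^{-(k+1)n}$ of $\Lambda_{kn}$, where $C$ depends only on $c$. The usual Cantor set construction and the mass distribution principle give
$$\dim_HE\geq\frac{\log(\lfloor\beta^n\rfloor-C)}{n\log\beta},$$
which tends to $1$ as $n\to\infty$.

Choose $M$ with $\beta^{M-2n}\geq|I|$. Suppose that an expansion of $x$ contains the word $10^M$, with the digit $1$ in position $t$, where $(k-1)n<t\leq kn$. Since $\Lambda_t\subseteq\Lambda_{kn}$, we get
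$$\dist(x,\Lambda_{kn})\leq\beta^{-t-M}|I|\leq\beta^{-(k+1)n}.$$
So $x\notin E$. Hence $E\subseteq V_\beta$.
\end{proof}

\section{Numbers without simply normal expansions}\label{sec:normal}

\subsection{Multinacci bases}
In a multinacci base, one particular pattern in one expansion forces the same pattern on all the others.

\begin{lemma}\label{lem:force}
Let $\beta=\beta_k$ with $k\geq3$, and let $(w_i)$ and $(w_i')$ be expansions of the same number. If $w_{a+1}\ldots w_b$ is a power of $11010$, then $w_i'=w_i$ for all $i$ with $a+k<i\leq b-2k$.
\end{lemma}

\begin{proof}
Let $D_t$ be the difference between the two orbits at time $t$. Then $D_0=0$, $|D_t|\leq|I|$ and $D_{t+1}=\beta D_t-(w_{t+1}-w_{t+1}')$. Put
$$e_j=\beta^{-1}+\cdots+\beta^{-(k-j)}\qquad(0\leq j\leq k-1),\qquad e_k=0.$$
Then $e_0=1$ and $\beta e_j=1+e_{j+1}$. As $\beta>\frac{1+\sqrt5}2$, we have $|I|<1+1/\beta<2$. This leaves only the following transitions, and their mirror images.
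\begin{itemize}
\item If $D_t=0$, then either the next digits agree and $D_{t+1}=0$, or $|D_{t+1}|=1$.
\item If $D_t=e_j$ with $j\leq k-2$, then $(w_{t+1},w_{t+1}')=(1,0)$ and $D_{t+1}=e_{j+1}$.
\item If $D_t=e_{k-1}$, then either $(w_{t+1},w_{t+1}')=(1,0)$ and $D_{t+1}=0$, or $D_{t+1}=1$.
\end{itemize}
It follows that if $w_i\neq w_i'$, then $|D_t|=1$ for some $t$ with $i-k\leq t\leq i$.

Suppose $|D_t|=1$. If $D_t=-1$, then $w_{t+1}w_{t+2}\ldots$ begins with $0^{k-1}$. If $D_t=1$, then it begins with $1^k$ or with $1^{k-1}01^{k-1}$. So $w_{t+1}\ldots w_{t+2k}$ contains $00$, $111$ or $11011$. None of these words occurs in a power of $11010$. Hence $|D_t|\neq1$ for $a\leq t\leq b-2k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}(1)]
Fix $\eps>0$ and put $z_t=(11010)^{\lceil\eps t\rceil}$. Let $E$ be the set of $x$ which belong to $\bigcup_{|w|=t}I_{wz_t}$ for infinitely many $t$. For such $x$ and $t$, Lemma \ref{lem:force} shows that every expansion of $x$ has $3\eps t+O(k)$ ones in the positions $t+1,\ldots,t+|z_t|$. A simply normal sequence has $\frac52\eps t+o(t)$ ones there. So no point of $E$ has a simply normal expansion.

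Let $s<1/(1+5\eps)$. For large $t$ and $|w|=t$, replacing the radius $\varrho$ of $I_{wz_t}$ by $\varrho^s$ produces an interval which contains $I_w$. So the enlarged intervals cover $I$ for every large $t$. The mass transference principle of Beresnevich and Velani \cite{BV} gives $\dim_HE\geq s$. Now let $\eps\to0$.
\end{proof}

\subsection{Typical bases}
Let $\lambda$ be the $(\frac12,\frac12)$ Bernoulli measure on $\{0,1\}^\N$. Its image $\mu_\beta=\pi_*\lambda$ is the Bernoulli convolution. For a finite measure $\nu$ on $\R$ put
$$\|\nu\|_\kappa^2:=\int|\widehat\nu(\xi)|^2|\xi|^\kappa\,d\xi.$$
The reciprocals of the bases in $[\beta_T,2)$ lie in Solomyak's interval of transversality \cite{Sol}. We may therefore use the following estimate of Peres and Schlag \cite[Theorem 2.8 and Section 5]{PS}. Let $\beta_*\in(\beta_T,2)$ and $0<\kappa<\log2/\log\beta_*-1$. Then there are a neighbourhood $J$ of $\beta_*$ and constants $\theta<2$ and $C$ such that every finite measure $\sigma$ on $\{0,1\}^\N$ satisfies
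\begin{equation}\label{eq:PS}
\int_J\|\pi_*\sigma\|_\kappa^2\,d\beta\leq C\iint\theta^{|\omega\wedge\tau|}\,d\sigma(\omega)\,d\sigma(\tau).
\end{equation}
Here $|\omega\wedge\tau|$ is the length of the longest common prefix, and $\pi$ is taken in base $\beta$.

We also need the quasi-continuity of Sobolev functions, in the following standard form. Fix a smooth function $\psi\geq0$ of integral $1$ which is supported on $[-2,2]$ and positive on $[-1,1]$. Put $\psi_j(x)=2^j\psi(2^jx)$.

\begin{lemma}\label{lem:quasi}
Let $0<\kappa<1$, $\|\nu\|_\kappa<\infty$ and $\alpha>1-\kappa$. For every $\eta>0$ there is an open set $B$ with $\cH^\alpha_\infty(B)<\eta$ such that $\nu*\psi_j$ converges uniformly on $\R\setminus B$.
\end{lemma}

\begin{proof}
Put $g_j=\nu*(\psi_{j+1}-\psi_j)$. Since $|\widehat\psi(\xi/2)-\widehat\psi(\xi)|(1+|\xi|)\leq C|\xi|^{\kappa/2}$, Plancherel's theorem gives
$$\int\big(g_j^2+4^{-j}(g_j')^2\big)\leq C2^{-\kappa j}.$$
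On an interval $J$ of length $2^{-j}$ we have $\sup_Jg_j^2\leq C2^j\int_J(g_j^2+4^{-j}(g_j')^2)$. So the open set $\{|g_j|>j^{-2}\}$ meets at most $Cj^42^{(1-\kappa)j}$ dyadic intervals of length $2^{-j}$. Take $B$ to be the union of these open sets over $j\geq M$, with $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}(2)]
Define
$$\varphi(\omega):=1+\#\Big\{n\geq1:\Big|\omega_1+\cdots+\omega_n-\frac n2\Big|\geq n^{2/3}\Big\}.$$
This function is lower semicontinuous, and it is finite only at simply normal sequences. By Hoeffding's inequality, $\varphi\in L^2(\lambda)$. For $\theta<2$, the inequality $2\varphi(\omega)\varphi(\tau)\leq\varphi(\omega)^2+\varphi(\tau)^2$ shows that the right hand side of \eqref{eq:PS} is finite for both $\sigma=\lambda$ and $\sigma=\varphi\lambda$. Put $\nu_\beta=\pi_*(\varphi\lambda)$. Then almost every $\beta\in(\beta_T,2)$ has no exact overlaps and satisfies
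$$\|\mu_\beta\|_\kappa<\infty\quad\textrm{and}\quad\|\nu_\beta\|_\kappa<\infty\qquad\textrm{for all }0<\kappa<\frac{\log2}{\log\beta}-1.$$
Fix such a $\beta$, and fix $\alpha$ with $\max\{\dim_HU_\beta,\,2-\log2/\log\beta\}<\alpha<1$.

Let $x\in\cN_\beta$. Then $\varphi=\infty$ on the compact set $\pi^{-1}(x)$. By lower semicontinuity,
$$\frac{\nu_\beta(B(x,r))}{\mu_\beta(B(x,r))}\to\infty\qquad\textrm{as }r\to0.$$
By Lemma \ref{lem:quasi}, the ratio $\nu_\beta(B(x,r))/r$ stays bounded for all $x$ outside a set of dimension at most $\alpha$. Apart from this set, $\cN_\beta$ is therefore contained in
$$Z:=\Big\{x\in I:\lim_{r\to0}\frac{\mu_\beta(B(x,r))}r=0\Big\}=\Big\{x\in I:\lim_{j\to\infty}\mu_\beta*\psi_j(x)=0\Big\}.$$
The Borel set $Z$ is invariant, because $\mu_\beta(B(x,r))\geq\frac12\mu_\beta(B(T_i(x),\beta r))$ for $i=0,1$. It does not have full measure, because $\mu_\beta$ has a density in $L^2$. So $|Z|=0$ by Lemma \ref{lem:inv}.

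Given $\eta>0$, let $B$ be the open set which Lemma \ref{lem:quasi} provides for $\mu_\beta$. The limit of $\mu_\beta*\psi_j$ is continuous on $\R\setminus B$, so $F=Z\setminus B$ is closed. By Theorem \ref{thm:main} we may apply Proposition \ref{prop:dim} with $W=U_\beta$, and obtain $\dim_HZ\leq\alpha$. Hence $\dim_H\cN_\beta\leq\alpha$, which proves (2).

The upper bound in (2) is a continuous function of $\beta$ and is less than $1$ \cite{AK,KKL}. Since $\beta_k>\beta_T$ for $k\geq3$, the final assertion of Theorem \ref{thm:normal} follows from (1) and (2).
\end{proof}

We finish with some questions that our arguments leave open.
\begin{itemize}
\item[{\bf Q1.}] Is $\dim_H\cN_\beta=\dim_HU_\beta$ for every $\beta\in(\beta_T,2)$ with no exact overlaps? Theorem \ref{thm:main} does not prevent the chain from spending a small positive proportion of its time near $U_\beta$.
\item[{\bf Q2.}] Is $\dim_HV_\beta<1$ for every Salem number $\beta$? If so, Theorem \ref{thm:universal} would characterise the Pisot numbers in $(1,2)$ by the equality $\dim_HV_\beta=1$.
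\item[{\bf Q3.}] Does Theorem \ref{thm:main} hold when $p=1/2$ on the whole of $S$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AK} P. Allaart and D. Kong, \emph{On the continuity of the Hausdorff dimension of the univoque set}, Adv. Math. 354 (2019), 106729.

\bibitem{Bak} S. Baker, \emph{Digit frequencies and self-affine sets with non-empty interior}, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1701.06773.

\bibitem{BK} S. Baker and D. Kong, \emph{Numbers with simply normal $\beta$-expansions}, Math. Proc. Cambridge Philos. Soc. 167 (2019); arXiv:1707.01013.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. 174 (2011), 1111--1162.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

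\bibitem{Bre} L. Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. 31 (1960), 801--803.

\bibitem{DV} K. Dajani and M. de Vries, \emph{Invariant densities for random $\beta$-expansions}, J. Eur. Math. Soc. 9 (2007), 157--176.

\bibitem{DJ} K. Dajani and K. Jiang, \emph{On the points without universal expansions}, arXiv:1703.02172.

\bibitem{DK} K. Dajani and C. Kraaikamp, \emph{Random $\beta$-expansions}, Ergodic Theory Dynam. Systems 23 (2003), 461--479.

\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o and V. Komornik, \emph{Characterization of the unique expansions $1=\sum_{i=1}^\infty q^{-n_i}$ and related problems}, Bull. Soc. Math. France 118 (1990), 377--390.

\bibitem{EK} P. Erd\H{o}s and V. Komornik, \emph{Developments in non-integer bases}, Acta Math. Hungar. 79 (1998), 57--83.

\bibitem{Feng} D.-J. Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. 18 (2016), 181--193.

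\bibitem{Gar} A. M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. 102 (1962), 409--432.

\bibitem{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem{JR} T. Jordan and A. Rapaport, \emph{Dimension of ergodic measures projected onto self-similar sets with overlaps}, Proc. Lond. Math. Soc. 122 (2021), 191--206.

\bibitem{JSS} T. Jordan, P. Shmerkin and B. Solomyak, \emph{Multifractal structure of Bernoulli convolutions}, Math. Proc. Cambridge Philos. Soc. 151 (2011), 521--539.

\bibitem{KK} S. Kittle and C. Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem{KKL} V. Komornik, D. Kong and W. Li, \emph{Hausdorff dimension of univoque sets and Devil's staircase}, Adv. Math. 305 (2017), 165--196.

\bibitem{OAI} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint (2026), github.com/openai/math.

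\bibitem{Parry} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. 102 (2000), 193--251.

\bibitem{Renyi} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), 477--493.

\bibitem{Sid} N. Sidorov, \emph{Universal $\beta$-expansions}, Period. Math. Hungar. 47 (2003), 221--231.

\bibitem{Sol} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. 142 (1995), 611--625.

\bibitem{Var} P. P. Varj\'u, \emph{On the dimension of Bernoulli convolutions for all transcendental parameters}, Ann. of Math. 189 (2019), 1001--1011.

\end{thebibliography}

\end{document}
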